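\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title{The non-commutative $n$th-Chern number is a complete invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The homotopy classes of projections in the non-commutative Sobolev space of a disordered crystal are determined in every even dimension. Once empty orbitals may be added, two projections can be joined by a continuous path if and only if their top Chern numbers agree. This holds at the critical Sobolev exponent and at every larger one, and it shows that each strongly disordered phase contains a spectrally gapped model.
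\end{abstract}

\section{Introduction}

The non-commutative Chern numbers label the phases of an insulator whose spectral gap has been filled by disorder. In two dimensions this was established by Bellissard, van Elst and Schulz-Baldes \cite{BES}. Prodan, Leung and Bellissard \cite{PLB} treated every even dimension $d=2n$. Their main theorem assumes that the Fermi projection $p$ has a finite localization length $\Lambda_n=\sum_j\cT(|\partial_jp|^{2n})^{1/2n}$. It concludes that
\begin{equation}\label{Chern}
C_n(p)=\frac{(2\pi\imath)^n}{n!}\sum_\sigma(-1)^\sigma\,\cT\Big(p\prod_{j=1}^{2n}\partial_{\sigma_j}p\Big)
\end{equation}
is a Fredholm index. In particular, $C_n$ is an integer, and it is constant along paths that are continuous in the Sobolev norm.

This theorem separates phases but does not count them, since it leaves open whether two projections with the same $C_n$ can be connected. Later work extended the index formula to the continuum, to aperiodic lattices and to semifinite traces \cite{BR,BP,SS}, and proved constancy of the invariants under other kinds of deformations \cite{Sha,Sto}. As noted in \cite{Sto}, little is known about the homotopy classification itself at strong disorder. The converse statements we know of are formulated for gapped systems and the operator norm. Ewert and Meyer \cite{EM} showed that the $K$-theory of the Roe algebra retains only the strong invariant. Chung and Shapiro \cite{CS} recently proved that this invariant labels the path components of a space of gapped Hamiltonians, in all symmetry classes and with a fixed number of orbitals. Their paths are not required to be covariant or to have a finite localization length.

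For covariant systems there are two reasons to expect further invariants. The $K$-theory of the algebra of observables also records the electron density and the weak Chern numbers \cite{PS}. Moreover, the Sobolev space contains many projections that are not norm limits of finite-range operators. We show that neither feature produces a new phase.\medskip

\noindent{\it Summary of the main results.} Let the translations act freely and ergodically on the disorder configurations, as they do in the models of \cite{PLB}, and let the uniform magnetic field be arbitrary. Allow countably many orbitals per site, with finite electron density. Fix $2n\le q<\infty$, and let $\cP$ be the space of covariant projections with finite Sobolev norm of exponent $q$ (Eq.~\ref{Norm}). For $q=2n$, it contains all the projections considered in \cite{PLB}, with the same topology.

A) The Chern number is quantized and locally constant on $\cP$, and it takes every integer value.

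B) Two elements of $\cP$ are homotopic if and only if they have the same Chern number. Thus $C_n$ is a bijection from the path components of $\cP$ onto $\Z$.

C) After the addition of empty orbitals, every element of $\cP$ is a Sobolev limit of Fermi projections of finite-range Hamiltonians with a spectral gap.\medskip

Part C) is a non-commutative counterpart of the density theorem of Schoen and Uhlenbeck \cite{SU}. We place the obstruction to such an approximation in an algebra of scale-dependent operators, modeled on Yu's localization algebras \cite{Yu}, and remove it by an Eilenberg swindle over the scales. The swindle converges when $q\ge 2n$. The key point for B) is that a $K$-theory class with $C_n=0$ can be halved indefinitely, and that its small fractions have representatives of small Sobolev norm. These fractions are then removed one at a time. The halving rests on a vanishing theorem of Feldman and Moore \cite{FM}. A similar divisibility was found by Kato, Kishimoto and Tsutaya for the uniform Roe algebra of $\Z^2$ \cite{KKT}.

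Lastly, we state the limits of the result. The addition of trivial orbitals is customary in the classification of insulators \cite{Kit}, and here only empty ones are added. However, our paths obey no bound on the number of orbitals used at a site, and we do not prove B) for a fixed finite number of orbitals. Also, they are paths of projections with finite localization length. We do not claim that they come from Hamiltonians with a uniform mobility gap.

\section{Lattice-models and their disorder}

\subsection{Covariant families}

Let $d=2n\ge2$. Let $(\Omega,\mu)$ be a standard probability space with an ergodic, measure-preserving action $\ft$ of $\Z^d$. We assume throughout that the action is \emph{free}: $\ft_x\omega\ne\omega$ for all $x\neq0$ and almost all $\omega$. This holds for independent, identically distributed disorder.

The Hilbert space is $\cH=\ell^2(\Z^d)\otimes\fh$, with $\fh$ separable and infinite-dimensional. We write $X$ for the position operator, $\chi_x$ for the projection onto the site $x$, and $T_x$ for the ordinary translations. The magnetic translations are $U_x|y\rangle=e^{-\imath\pi(x,By)}|x+y\rangle$, with $B$ a real antisymmetric matrix. A measurable family of operators is covariant if $U_xa_\omega U_x^*=a_{\ft_x\omega}$. A model with $Q$ orbitals is included through $\mathbb C^Q\subset\fh$, its Fermi projection being extended by zero.

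\subsection{Two consequences of freeness}

We use the following classical facts.
\begin{itemize}
\item[(E1)] \emph{Rokhlin lemma} \cite{KW}. For every $\ell\ge1$ there is a set $\Omega_0$ whose translates $\ft_x\Omega_0$, $x\in\{0,\dots,\ell-1\}^d$, are disjoint and cover a set of measure at least $1-1/\ell$. We call this a tower of side $\ell$.
\item[(E2)] \emph{Vanishing of cohomology} \cite{FM}. Let $A$ be $\Z/2$ or the circle group, and let $L^0(\Omega,A)$ be the group of measurable $A$-valued functions modulo null sets. Then $H^k(\Z^d,L^0(\Omega,A))=0$ for $k\ge2$.
\end{itemize}
We recall the reason for (E2). By freeness, a $k$-cochain is a function of $k+1$ points on one orbit. The orbit relation is an increasing union of equivalence relations with finite classes \cite{OW}, and on each of these a cocycle of positive degree has a primitive. For $k\geq2$, two successive primitives differ by a coboundary on the smaller relation. They can therefore be corrected inductively so as to extend one another.

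Fact (E2) removes the magnetic field. It provides unimodular functions $\zeta_x$ with
\[
e^{-\imath\pi(x,By)}\zeta_{x+y}(\omega)=\zeta_x(\ft_y\omega)\zeta_y(\omega).
\]
The unitaries $\Gamma_\omega|y\rangle=\zeta_y(\ft_{-y}\omega)|y\rangle$ then satisfy $\Gamma_{\ft_x\omega}U_x=\zeta_x(\omega)T_x\Gamma_\omega$. Conjugation by $\Gamma_\omega$ turns covariant families into families covariant under $T_x$, and it preserves the trace, the derivations and the range defined below. From now on we take $B=0$.

\section{The non-commutative Brillouin torus and its projections}

Let $\cR=L^\infty(\Omega,B(\cH))$, with the trace $\tau=\int d\mu\,\mathrm{Tr}$ and the action $(\beta_xb)_\omega=T_xb_{\ft_{-x}\omega}T_x^*$. The covariant families form the fixed-point algebra $\cM$. It carries the semifinite trace $\cT(a)=\tau(\chi_0a\chi_0)$, with $L^r$-norms $\|a\|_r$. The operator norm is written $\|a\|$.

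The automorphisms $\rho_k(a)=e^{\imath k\cdot X}ae^{-\imath k\cdot X}$ act strongly continuously on $L^r$ for $r<\infty$, with generators $\partial_j=\imath[X_j,\cdot\,]$. Fix $q\in[d,\infty)$, and let $W$ be the Banach space of elements with finite norm
\begin{equation}\label{Norm}
\|a\|_W=\sum_{r\in\{2,q\}}\Big(\|a\|_r+\sum_{j=1}^d\|\partial_ja\|_r\Big).
\end{equation}
With finitely many orbitals, the terms with $r=2$ are redundant, and for $q=d$ this is the Sobolev norm of \cite{PLB}. We denote by $\cP$ the set of projections in $W$. A \emph{homotopy}, written $p\simeq p'$, is a $W$-continuous path in $\cP$. Since $2\le d\le q$, Eq.~\ref{Chern} makes sense on $\cP$.

An element $a\in\cM$ has \emph{range} $R$ if $\chi_xa\chi_y=0$ for $|x-y|_\infty>R$. The elements of range zero are called \emph{on-site}. They form an algebra $\cN\cong L^\infty(\Omega,B(\fh))$, whose center consists of the functions on $\Omega$. We fix an injective Borel function $\xi:\Omega\to(0,1)$. Since $\mu$ has no atoms, the central projections $\Pi_s=\chi(\xi\le s)$ go from $0$ to $1$ in a strongly continuous way.

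The following elementary facts will be needed. Constants $C$ may change from line to line.
\begin{itemize}
\item[(F1)] If $a_i\in\cM$ is bounded and tends to zero strongly, then $\|a_ib\|_r+\|ba_i^*\|_r\to0$ for $b\in L^r$, $2\le r<\infty$. (Approximate $b$ by bounded elements with support of finite trace.) A bounded sequence that tends to zero in $L^2$ does so strongly, and so does its adjoint.
\item[(F2)] If $a$ has range $R\ge1$, then $\|\partial_ja\|_r\le CR\|a\|_r$, because $\partial_ja$ is an average of $\rho_k(a)$ against a kernel of $L^1$-norm $CR$. Hence $\|a\|_W\to0$ whenever $\|a\|$ stays bounded and $R^q\|a\|_2^2\to0$.
\item[(F3)] Such an $a$ is a finite sum $\sum_xT_xa(x)$ with $a(x)\in\cN$. By the Cauchy--Schwarz inequality, the on-site element $G(a)=(2R+1)^d\sum_xa(x)^*a(x)$ satisfies
\[
a^*a\le G(a),\qquad \cT(G(a))=(2R+1)^d\|a\|_2^2 .
\]
\item[(F4)] Multiplication by $b\in\cN$ commutes with $\partial_j$, so it has norm at most $\|b\|$ on $W$.
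\item[(F5)] If $h=h^*$, $g$ is a projection and $h'=(1-g)h(1-g)$, then
\[
\|h'^2-h'\|\le\|h^2-h\|+\|(1-g)hg\|^2 .
\]
\end{itemize}

Let $\cG$ be the set of self-adjoint $h\in W\cap\cM$ with $\|h^2-h\|\le1/5$. Let $\chi_+(h)$ be the spectral projection of $h$ for $(1/2,\infty)$. It is the Fermi projection of the gapped Hamiltonian $1/2-h$.

\medskip\noindent{\bf Proposition 1.} (i) The map $\chi_+:\cG\to\cP$ is continuous, and $\|\chi_+(h)\|_W\le C\|h\|_W$.

(ii) The set $\cP$ is closed in $W$, and $C_n$ is continuous on $\cP$.

(iii) If $S$ is an isometry of $\fh$, then $p\simeq SpS^*$ by a path of constant norm. An on-site projection $g\in\cP$ is homotopic to $0$ by a path of norm at most $\|g\|_W$.

\medskip\noindent{\it Proof.} On the circle $|z-1|=1/2$ the resolvents of the elements of $\cG$ are uniformly bounded, and
\[
\chi_+(h)=\oint\frac{dz}{2\pi\imath z}\,h(z-h)^{-1},\qquad
\partial_j\chi_+(h)=\oint\frac{dz}{2\pi\imath}\,(z-h)^{-1}(\partial_jh)(z-h)^{-1}.
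\]
This gives the bound in (i). Continuity follows from the resolvent identity and (F1). An $L^2$-limit of projections is a projection, and H\"older's inequality with (F1) gives the rest of (ii). The isometries of $\fh$ are path connected in the strong topology, so the first claim in (iii) follows from (F1). For the second, use the path $\Pi_sg$. \qed

\medskip We form direct sums by identifying $\fh\oplus\fh\oplus\cdots$ with $\fh$. By (iii), the choice of identification does not affect homotopy classes, and $p\simeq p\oplus0\simeq p\oplus g$ for on-site $g\in\cP$.

\section{Completeness of $C_n$ at strong disorder}

\subsection{The $K$-theoretic tools}

Let $\cK\subset\cN$ be the closed ideal generated by the projections of finite trace. The norm closure of the finite-range elements of $W\cap\cM$ is the crossed product $\cA=\cK\rtimes\Z^d$. The on-site projections of finite trace form an approximate unit of $\cA$. Two consequences follow.
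\begin{itemize}
\item Every $\kappa\in K_0(\cA)$ has the form $[f]-[g]$, with $g\in\cP$ on-site and, by Proposition 1(i), with $f\in\cP\cap\cA$. We call $(f,g)$ a \emph{representative} of $\kappa$, of \emph{size} $\|f\|_W+\|g\|_W$. The infimum of the sizes is denoted by $|\kappa|$.
\item If $[f]=[f']$, then $f\oplus E$ and $f'\oplus E$ are Murray--von Neumann equivalent in $\cA$ for some on-site $E\in\cP$.
\end{itemize}

We quote the following results. The first three hold for arbitrary $C^*$-algebras $D$.
\begin{itemize}
\item[(K1)] For a strongly continuous action of $\R^d$, there is a natural isomorphism $K_i(D\rtimes\R^d)\cong K_{i+d}(D)$ \cite{Con}.
\item[(K2)] For an automorphism $\alpha$, there is a natural six-term exact sequence relating $1-\alpha_*$ on $K_*(D)$ to $K_*(D\rtimes\Z)$ \cite{PV}.
\item[(K3)] For an action of $\Z^d$, the group $K_i(D\rtimes\Z^d)$ has a finite filtration whose quotients are subquotients of $H^k(\Z^d,K_{i+d+k}(D))$, $k=0,\dots,d$ (\cite[6.10]{Kas}; see also \cite{Bar}).
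\item[(K4)] If $p\in\cM$ is a projection with $p,\partial_jp\in L^r$ for all $2\le r<\infty$, then $C_n(p)\in\Z$.
\end{itemize}
For finitely many orbitals, (K4) is contained in \cite{PLB}. In general it is the even case of the semifinite Sobolev index theorem \cite[Chapter 3]{SS}, applied to $(\cM,\cT,\rho)$. The dual algebra there is $(\cR,\tau)$. So that theorem expresses $C_n(p)$, up to sign, as the $\mu$-average of the Fredholm index of the Dirac phase compressed by $p_\omega$. Translating $\omega$ amounts to a compact perturbation, so this index is almost surely constant.

We use (K3) in the following form. Let $\phi:D\to D'$ be an equivariant homomorphism with $K_1(D)=K_1(D')=0$. Suppose that $\phi_*$ is injective on $K_0$, with cokernel $Z$. The mapping cone $C_\phi$ then has $K_0=0$ and $K_1=Z$, and there is an exact sequence
\begin{equation}\label{Cone}
K_0(C_\phi\rtimes\Z^d)\to K_0(D\rtimes\Z^d)\to K_0(D'\rtimes\Z^d)\to K_1(C_\phi\rtimes\Z^d).
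\end{equation}
Since $d$ is even, the first group is built from the $H^k(\Z^d,Z)$ with $k$ odd, and the last from those with $k$ even.

\subsection{The main statement and its proof}

\noindent{\bf Theorem 2.} Let $d=2n\le q<\infty$, and let the action on $\Omega$ be free and ergodic. Then $C_n$ is a locally constant map of $\cP$ onto $\Z$ and, for $p,p'\in\cP$,
\begin{equation}
\boxed{\ p\simeq p'\quad\Longleftrightarrow\quad C_n(p)=C_n(p').\ }
\end{equation}

\medskip\noindent{\it Proof.} We use Lemmas 3--6, which are proved below independently of the theorem.

\emph{Quantization.} By Lemma 3, $p\oplus0$ is a limit of projections $\chi_+(h)$ with $h\in\cG$ of finite range. These satisfy the hypothesis of (K4), by (F2) and the formulas in the proof of Proposition 1. Hence the continuous function $C_n$ is integer valued, and therefore locally constant.

Let $\gamma_0,\dots,\gamma_d$ be anticommuting self-adjoint unitaries on $\mathbb C^{2^n}$. For $d-2<m<d$, the periodic Hamiltonian
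\begin{equation}\label{Wilson}
\sum_{j=1}^d\gamma_j\sin k_j+\gamma_0\Big(m-\sum_{j=1}^d\cos k_j\Big)
\end{equation}
has two spectral projections, with Chern numbers $1$ and $-1$ \cite[Chapter 2]{PS}. Their direct sums realize all the integers.

By Lemma 4, $C_n([f]-[g])=C_n(f)$ is a well-defined homomorphism of $K_0(\cA)$ onto $\Z$. Let $K$ be its kernel, so that $K_0(\cA)\cong\Z\oplus K$. Lemma 5 then gives $K=2K$.

\emph{Contraction of a projection with $C_n=0$.} Let $p\in\cP\cap\cA$ have $C_n(p)=0$. Choose $\kappa_k\in K$ with $\kappa_0=[p]$ and $2\kappa_{k+1}=\kappa_k$. For a dyadic rational $u=a2^{-k}\ge0$, put $\kappa(u)=a\kappa_k$. This is well defined and additive in $u$. Since $2^k\kappa(u)=a[p]$, Lemma 6 shows that $|\kappa(u)|\to0$ as $u\to0$.

We can therefore choose powers of two $1=u_0>u_1>\cdots$, and representatives $(f_u,g_u)$ of $\kappa(u)$ for dyadic $u\in[0,1]$, such that $f_0=g_0=g_1=0$, $f_1=p$, and
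\[
\|f_u\|_W+\|g_u\|_W<2^{-l}\qquad\text{for }u\le u_l,\ l\ge1 .
\]
Write $\fh=\bigoplus_{l\ge0}\fh_l$, with each $\fh_l$ a copy of $\fh$. For each $l$ and each $u=u_l,\ u_l-u_{l+1},\ \dots,\ u_{l+1}$, Lemma 4 gives a homotopy
\begin{equation}\label{Split}
f_u\oplus0\ \simeq\ f_{u-u_{l+1}}\oplus f_{u_{l+1}}\qquad\text{over }\fh_l\oplus\fh_{l+1}.
\end{equation}
For $l\geq1$, its norm is at most $C2^{-l}$.

We now define continuous paths $\Phi_l^m:[0,1]\to W$, supported on $\fh_l\oplus\fh_{l+1}\oplus\cdots$, from $f_{u_l}$ to $0$. Let $\Phi_l^0(s)=(1-s)f_{u_l}$ on $\fh_l$. To obtain $\Phi_l^{m+1}$, go through $u=u_l,\dots,u_{l+1}$ in turn. For each $u$, follow first the homotopy of Eq.~\ref{Split} and then the path $f_{u-u_{l+1}}\oplus\Phi_{l+1}^m$. Give equal time to all these pieces. Then, for $m\ge1$,
\[
\sup_s\|\Phi_0^{m+1}(s)-\Phi_0^m(s)\|_W\le\sup_s\|\Phi_m^1(s)-\Phi_m^0(s)\|_W\le C2^{-m}.
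\]
So $\Phi_0^m$ converges uniformly to a continuous path from $p\oplus0$ to $0$. Each $\Phi_0^m(s)$ is a projection plus a multiple of $f_{u_m}$, and so lies within $2^{-m}$ of $\cP$. Since $\cP$ is closed, the limit path lies in $\cP$. Thus $p\simeq0$.

\emph{The general case.} Let $C_n(p)=C_n(p')$. By Lemma 3 we may assume that $p,p'\in\cP\cap\cA$. Let $(f,g)$ represent $[p]-[p']$. Then $C_n(f)=0$, so $f\simeq0$. Since $[p]=[p'\oplus f]-[g]$, Lemma 4 gives $p\simeq p'\oplus f\simeq p'$. \qed

\medskip\noindent{\bf Remark.} The two hypotheses cannot be dropped. Near $m=d$, the Fermi projection of Eq.~\ref{Wilson} obeys $|\nabla_kp|\le C/|k|$ uniformly in $m$. It is therefore continuous in the Sobolev norm of every exponent below $d$, although $C_n$ jumps at $m=d$. Without freeness, for instance in a periodic crystal, the number of filled bands is a further invariant.

\subsection{Approximation by gapped models}

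\noindent{\bf Lemma 3.} For every $p\in\cP$ there is a continuous path $h:[0,1]\to\cG$ with $h(1)=p\oplus0$ and with $h(s)$ of finite range for all $s<1$.

\medskip\noindent{\it Proof.} Call a function $\nu\geq0$ on $[1,\infty)$ \emph{null} if it is bounded and tends to zero at infinity. Call it \emph{summable} if
\[
\sum_{l\ge0}\ \sup_{2^l\le t\le2^{l+1}}\nu(t)<\infty .
\]
Let $\fE_0$ be the $*$-algebra of bounded families $(a_t)_{t\ge1}$ in $\cM$ that are uniformly norm continuous in $\log t$ and have range $O(t)$. Let $\fI_0\subset\fJ_0$ be the ideals of families for which $t^q\|a_t\|_2^2$ is summable, respectively null. Their closures in the supremum norm are a unital $C^*$-algebra $\fE$ and two ideals $\fI\subset\fJ$.

\medskip\emph{Step 1: $p$ defines a projection in $\fE/\fI$.} Let $\varphi\ge0$ be a Schwartz function of integral one whose Fourier transform is supported in the unit ball. Put
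\[
p_t=\int dk\,\varphi(k)\,\rho_{k/t}(p).
\]
Then $0\le p_t\le1$, the range of $p_t$ is $t$, and $\mathbf p=(p_t)$ belongs to $\fE_0$. Also, $p_t$ is $W$-continuous in $t$ and tends to $p$ in $W$. We have
\[
y_t:=p_t-p=\frac1t\sum_jM_{j,t}(\partial_jp),\qquad M_{j,t}=\int dk\,\varphi(k)k_j\int_0^1ds\,\rho_{sk/t}.
\]
The maps $M_{j,t}$ are uniformly bounded on $\cM$ and on $L^1$.

Given $\epsilon>0$, split the self-adjoint operator $\partial_jp$ spectrally at $|\partial_jp|=c\epsilon t$. For a suitable constant $c$, the bounded parts contribute at most $\epsilon/2$ to $y_t$ in norm. Chebyshev's inequality, applied to the remaining parts, gives
\[
\cT\big(\chi(|y_t|>\epsilon)\big)\le\frac{C}{\epsilon t}\sum_j\cT\big(|\partial_jp|\,\chi(|\partial_jp|>c\epsilon t)\big).
\]
Since $\sum_{2^l<\lambda}2^{l(q-1)}\le C\lambda^{q-1}$, it follows that
\[
\sum_{l\ge0}\ \sup_{2^l\le t\le2^{l+1}}t^q\,\cT\big(\chi(|y_t|>\epsilon)\big)\le C\epsilon^{-q}\sum_j\|\partial_jp\|_q^q .
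\]
Take an integer $m>q/2$, and integrate against $2m\epsilon^{2m-1}d\epsilon$ over $(0,1)$. As $\|y_t\|\le1$, we find that $t^q\|y_t\|_{2m}^{2m}$ is summable. Now $p_t-p_t^2=y_t(1-p_t)-py_t$, so $(\mathbf p-\mathbf p^2)^m\in\fI_0$. A nilpotent self-adjoint element of a $C^*$-algebra is zero. Hence $\mathbf p-\mathbf p^2\in\fI$.

\medskip\emph{Step 2: the inclusion $\fI\to\fJ$ is zero in $K$-theory.} Consider the bounded fields $b:\R^d\times[1,\infty)\to\cR$ that satisfy $b(y+x,t)=\beta_x(b(y,t))$ for $x\in\Z^d$ and are uniformly norm continuous for the hyperbolic metric $(dy^2+dt^2)/t^2$. Put
\[
\nu_b(t)=t^{q-d}\sup_y\tau\big(|b(y,t)|^2\big).
\]
Let $\hat\fI\subset\hat\fJ$ be the norm closures of the ideals of fields with $\nu_b$ summable, respectively null, and let $\iota$ be the inclusion.

The maps $(\Delta_sb)(y,t)=b(y,st)$, $1\le s\le2$, form a homotopy of endomorphisms of $\hat\fI$ that starts at the identity. Define
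\[
(\Sigma b)(y,t)=\bigoplus_{l\ge0}b(y,2^lt),
\]
where the direct sum is taken in the orbital space. The maps $(y,t)\mapsto(y,2^lt)$ do not increase hyperbolic distances, so $\Sigma b$ is uniformly continuous. Moreover, because $q\ge d$,
\begin{equation}\label{Swindle}
\nu_{\Sigma b}(t)\le\sum_{l\ge0}2^{-l(q-d)}\nu_b(2^lt)\le\sum_{l\ge0}\nu_b(2^lt),
\end{equation}
and this is null if $\nu_b$ is summable. So $\Sigma$ is a homomorphism $\hat\fI\to\hat\fJ$. It equals $\iota\oplus\Sigma\Delta_2$ up to conjugation by a constant unitary. Therefore $\Sigma_*=\iota_*+\Sigma_*$, and $\iota_*=0$.

The group $\R^d$ acts strongly continuously on both algebras by $b(y,t)\mapsto b(y+tv,t)$. By (K1), the inclusion
\begin{equation}\label{Incl}
\hat\fI\rtimes\R^d\to\hat\fJ\rtimes\R^d
\end{equation}
is also zero in $K$-theory. We shall factor $\fI\to\fJ$ through it.

For $F\in C_c(\R^d,\hat\fJ)$, define random operators on $L^2(\R^d,\cH)$ by
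\begin{equation}\label{Rep}
(\Psi_t(F)\psi)(y)=\int dv\,F(v)(y,t)\,\psi(y+tv).
\end{equation}
For any $y_0$, the substitution $y=y_0+tv'$ turns $\Psi_t$ into the regular representation induced from evaluation at $(y_0,t)$. Thus $\Psi=(\Psi_t)$ is faithful on $\hat\fJ\rtimes\R^d$.

Identify $L^2(\R^d,\cH)$ with $\ell^2(\Z^d)\otimes L^2([0,1)^d,\cH)$ by sending $\psi$ to the function $(x,y')\mapsto T_x^*\psi(x+y')$. Then identify the second factor with $\fh$. The operators $\psi\mapsto T_x\psi(\cdot-x)$ become the translations, so $\Psi_t(F)\in\cM$. Take $F(v)=\phi(v)b$, with $\phi\in C_c(\R^d)$ and $\nu_b$ null. Then $\Psi_t(F)$ has range $O(t)$ and is uniformly continuous in $\log t$. Its integral kernel gives
\[
\|\Psi_t(F)\|_2^2=t^{-d}\int|\phi|^2\int_{[0,1)^d}dy\,\tau\big(|b(y,t)|^2\big)\le t^{-q}\nu_b(t)\int|\phi|^2 .
\]
Such $F$ span a dense subspace, so $\Psi$ embeds $\hat\fJ\rtimes\R^d$ in $\fJ$.

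Finally, take a real $\phi\in C_c^\infty(\R^d)$ with $\int\phi^2=1$, and put $\phi_{y,t}=\phi((X-y)/t)$. The formula $(V_t\psi)(y)=t^{-d/2}\phi_{y,t}\psi$ defines an isometry $\cH\to L^2(\R^d,\cH)$ that intertwines the translations. Under our identification, $V=(V_t)$ is an isometry in $\fE_0$. For $a\in\fI_0$ we have
\[
VaV^*=\Psi(F_a),\qquad F_a(v)(y,t)=\phi_{y,t}\,a_t\,\phi_{y+tv,t}.
\]
This field is covariant and uniformly continuous. Its dependence on $v$ is continuous, and has compact support because $a_t$ has range $O(t)$. Also,
\[
\tau\big(|F_a(v)(y,t)|^2\big)\le C\|a_t\|_2^2\sum_{x\in\Z^d}\phi\Big(\frac{x-y}{t}\Big)^2\le Ct^d\|a_t\|_2^2 .
\]
Hence $F_a\in C_c(\R^d,\hat\fI)$, and the homomorphism $a\mapsto VaV^*$ from $\fI$ to $\fJ$ factors through Eq.~\ref{Incl}. Conjugation by an isometry of $\fE$ acts as the identity on $K_*(\fJ)$. This completes Step 2.

\medskip\emph{Step 3: construction of the path.} By Steps 1 and 2 and naturality, the exponential map sends $[\mathbf p]\in K_0(\fE/\fJ)$ to $0\in K_1(\fJ)$. So this class comes from $K_0(\fE)$. For large $m$, the projection $\mathbf p\oplus1_m\oplus0_m$ over $\fE/\fJ$ is then homotopic to one that lifts to a projection, and so it lifts itself. Write $e=0\oplus1_m\oplus0_m$, and omit the zero summands from $\mathbf p$. We obtain a self-adjoint matrix $\mathbf w$ over $\fJ$ such that $\mathbf p+e+\mathbf w$ is a projection.

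Approximate $\mathbf w$ by a self-adjoint matrix over $\fJ_0$, and interpolate it linearly between the nodes $t_k=(1+\delta)^k$, with $\delta$ small. This gives a $W$-continuous family $w_t$ of finite range such that $p_t+e+w_t$ is within $1/10$ of a projection. By (F2), $\|w_t\|_W\to0$. By (F3) and $q\ge d$, the elements $G_k=G(w_{t_k})$ satisfy $\cT(G_k)\to0$.

It remains to dispose of the filled orbitals $e$. Let $g_k\le e$ be the spectral projection of $e(G_k+G_{k+1})e$ for $[0,1/100]$. It is on-site, $\cT(e-g_k)\to0$, and $\|w_tg_k\|\le1/10$ for $t_k\le t\le t_{k+1}$. On this interval use $g=g_k$. At the node $t_{k+1}$, pause and move along $g=(1-\Pi_s)g_k+\Pi_sg_{k+1}$. Since $\Pi_s$ is central in $\cN$, the bound $\|w_tg\|\le1/10$ persists. By (F5), the resulting path
\[
h=(1-g)(p_t+e+w_t)(1-g)=p_t+(e-g)+(1-g)w_t(1-g)
\]
lies in $\cG$. It is continuous by (F1), it has finite range, and it tends to $p\oplus0$ in $W$ as $t\to\infty$. \qed

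\subsection{Deformation by a moving interface}

\noindent{\bf Lemma 4.} Let $(f,g)$ and $(f',g')$ represent the same class of $K_0(\cA)$, both with size less than $\epsilon$. Then $f\simeq f'$ by a path of norm at most $C\epsilon$, where $C$ is universal.

\medskip\noindent{\it Proof.} By Proposition 1(iii), we may replace $f$ and $f'$ by $f\oplus g'$ and $f'\oplus g$. So assume that $[f]=[f']$, with both norms less than $2\epsilon$. Choose an on-site $E\in\cP$ and $v\in\cA$ with
\[
v^*v=F:=f\oplus E,\qquad vv^*=F':=f'\oplus E .
\]
We have no control on the norms of $E$ and $v$, so we shall confine them to a layer of small measure. Fix a small $\eta>0$, and choose $v_0\in W\cap\cM$ of finite range $R$ with $\|v-v_0\|\le\eta$.

Take a tower of side $\ell$. Let $\psi_0$ equal $\min_j\min(x_j,\ell-1-x_j)$ on $\ft_x\Omega_0$, and $0$ off the tower. The function $\psi=\psi_0+\xi$ has null level sets. For every $x$ and every interval $I$,
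\[
|\psi\circ\ft_x-\psi|\le|x|_1+1,\qquad \mu(\psi\in I)\le(2d+1)(|I|+2)/\ell .
\]
For $u\in\R$ and $L\ge1$, define the functions
\[
\theta=\tfrac\pi2\min\{1,\max\{0,(u-\psi)/L\}\},\qquad \mathsf c=\cos\theta,\qquad \mathsf s=\sin\theta .
\]
Since $F$ and $v$ are norm limits of finite-range elements, we can fix $L$ so large that they commute with $\mathsf c$ and $\mathsf s$ up to $\eta$, for all $u$ and $\ell$.

The column $w=\binom{\mathsf cF}{\mathsf sv}$ then satisfies $\|w^*w-F\|\le C\eta$. The operator
\[
h_u=\begin{pmatrix}\mathsf cF\mathsf c&\mathsf cv_0^*\mathsf s\\ \mathsf sv_0\mathsf c&\mathsf sF'\mathsf s\end{pmatrix}
\]
is within $\eta$ of $ww^*$, so $\|h_u^2-h_u\|\le C\eta$. Writing $E$ for $0\oplus E$, put
\[
e_u=\mathrm{diag}\big(E\chi(\psi\ge u),\ E\chi(\psi\le u-L)\big).
\]
This projection commutes with the diagonal part of $h_u$. Since $\mathsf s=0$ on $\{\psi\ge u\}$ and $\mathsf c=0$ on $\{\psi\le u-L\}$, its products with the off-diagonal part have norm at most $C\eta$. By (F5), $h_u'=(1-e_u)h_u(1-e_u)$ belongs to $\cG$ once $\eta$ is small enough.

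By (F1), $h'_u$ is $W$-continuous in $u$. It equals $\mathrm{diag}(f\oplus0,0)$ for $u\le0$, and $\mathrm{diag}(0,f'\oplus0)$ for large $u$. Let $Y_u$ be the indicator function of $\{|\psi-u|\le L+dR+1\}$. Then $\mathsf sv_0\mathsf c=Y_u\mathsf sv_0\mathsf c$, and the parts of $E$ that survive the compression are supported in $Y_u$. By (F4),
\[
\|h_u'\|_W\le\|f\|_W+\|f'\|_W+2\|Y_uE\|_W+2\|Y_uv_0\|_W .
\]
As $\ell\to\infty$, the measure of the layer tends to zero uniformly in $u$. By (F1), so do the last two terms. For large $\ell$, Proposition 1 shows that $\chi_+(h_u')$ provides the required path. \qed

\subsection{Division of $K$-theory classes}

We first compute the $K$-theory of the coefficients. A closed ideal of a von Neumann algebra has $K_1=0$. Indeed, if $U-1$ lies in the ideal and $U$ is unitary, then so does the principal logarithm of $U$, being $U-1$ times a bounded Borel function of $U$. Such an ideal also has an approximate unit of projections, so its $K_0$ is the Grothendieck group of its projections. Projections of finite trace in $\cN$ are classified by their rank functions. Hence
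\[
K_0(\cK)=L^1(\Omega,\Z),\qquad K_1(\cK)=0 .
\]

\medskip\noindent{\bf Lemma 5.} The group $K_0(\cA)/2K_0(\cA)$ has at most two elements.

\medskip\noindent{\it Proof.} Apply Eq.~\ref{Cone} to the endomorphism $a\mapsto a\oplus a$ of $\cK$. It induces multiplication by $2$ on $K_0(\cK)$ and on $K_0(\cA)$, and $Z=L^0(\Omega,\Z/2)$. By ergodicity, $H^0(\Z^d,Z)=\Z/2$. The other even cohomology groups vanish by (E2). So the last group in Eq.~\ref{Cone} has at most two elements. \qed

\medskip\noindent{\bf Lemma 6.} Let $\kappa,\kappa_i\in K_0(\cA)$, and let $a_i\ge0$ and $N_i\ge1$ be integers. Then
\begin{equation}
\boxed{\ N_i\kappa_i=a_i\kappa\ \text{ and }\ a_i/N_i\to0\quad\Longrightarrow\quad|\kappa_i|\to0 .\ }
\end{equation}

\medskip\noindent{\it Proof.} Let $\cL$ be the algebra of bounded sequences in $\cK$. Let $\cL_N$ be the closure of the ideal of sequences $(b_i)$ whose support projections have finite trace of order $o(N_i)$. Define $\cL_1$ in the same way with $o(1)$. All three are closed ideals of the von Neumann algebra $\ell^\infty(\mathbb N,\cN)$. Their $K_1$-groups vanish, and their $K_0$-groups are
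\[
V=\prod_iL^1(\Omega,\Z),\qquad V_N=\{(z_i):\|z_i\|_1=o(N_i)\},\qquad V_1=\{(z_i):\|z_i\|_1\to0\}.
\]
The quotients $\cL/\cL_1$ and $\cL/\cL_N$ therefore have $K_1=0$, and $K_0$ equal to $V/V_1$ and $V/V_N$. The coordinate maps give an isomorphism $K_*(\cL)\cong\prod_iK_*(\cK)$. Applying (K2) and the five lemma $d$ times, we obtain
\begin{equation}\label{Prod}
K_0(\cL\rtimes\Z^d)\cong\prod_iK_0(\cA).
\end{equation}

Replacing each $b_i$ by a direct sum of $N_i$ copies defines an equivariant homomorphism $\phi:\cL/\cL_1\to\cL/\cL_N$. On $K_0$ it multiplies the $i$th term by $N_i$, so it is injective. Division by $N_i$ identifies its cokernel $Z$ with the group of sequences of measurable functions $z_i:\Omega\to N_i^{-1}\Z/\Z$, modulo those with $\|z_i\|\to0$. Here $\|z\|=\int d\mu\,\mathrm{dist}(z,\Z)$.

We claim that $H^k(\Z^d,Z)=0$ for all $k\ge1$. Let $\alpha_j$ be composition with $\ft_{e_j}$, where $e_j$ is the $j$th unit vector. By induction with the Hochschild--Serre sequence, it suffices to show for each $j$ that $\alpha_j-1$ is surjective on the elements of $Z$ fixed by $\alpha_1,\dots,\alpha_{j-1}$.

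Let $(z_i)$ be such an element, so that $\eta_i=\sum_{j'<j}\|\alpha_{j'}z_i-z_i\|$ tends to zero. Choose towers of sides $\ell_i\to\infty$ with $\ell_i\eta_i\to0$. Put $w_i=0$ off the $i$th tower, and
\[
w_i(\omega)=\sum_{s=1}^{x_j}z_i(\ft_{-se_j}\omega)\qquad\text{for }\omega\in\ft_x\Omega_0 .
\]
Then $\alpha_jw_i-w_i=z_i$ outside a set of measure at most $2/\ell_i$. For $j'<j$, we have $\|\alpha_{j'}w_i-w_i\|\le\ell_i\eta_i+2/\ell_i$. This proves the claim. By Eq.~\ref{Cone}, the map
\[
\phi_*:K_0\big((\cL/\cL_1)\rtimes\Z^d\big)\to K_0\big((\cL/\cL_N)\rtimes\Z^d\big)
\]
is injective.

Regard $(\kappa_i)$ as an element of $K_0(\cL\rtimes\Z^d)$ through Eq.~\ref{Prod}. Its image under $\phi_*$ is the class of $(N_i\kappa_i)=(a_i\kappa)$. Since $a_i=o(N_i)$, sending $b$ to the sequence of its $a_i$-fold direct sums is an equivariant homomorphism $\cK\to\cL_N$. So $(a_i\kappa)$ comes from $K_0(\cL_N\rtimes\Z^d)$, and it vanishes in the quotient. By injectivity and exactness, $(\kappa_i)$ comes from $K_0(\cL_1\rtimes\Z^d)$.

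As $\cL_1$ has an approximate unit of projections, this class has the form $[(f_i)]-[(g_i)]$. Here $(f_i)$ is a projection over $\cL_1\rtimes\Z^d$, and the $g_i$ are on-site projections with $\cT(g_i)\to0$. Approximate $(f_i)$ within $1/10$ by a self-adjoint sequence $(h_i)$ of one fixed finite range, whose coefficients have supports of trace $o(1)$. Then $h_i\in\cG$, and $\|h_i\|_W\to0$ by (F2). The projections $\chi_+(h_i)$ and $f_i$ are at distance less than one, so they are equivalent. Thus $(\chi_+(h_i),g_i)$ represents $\kappa_i$, and its size tends to zero by Proposition 1(i). \qed

\section{Direct consequences for mobility-gapped Hamiltonians}

We return to lattice Hamiltonians with finitely many orbitals. When the Fermi level obeys the fractional moment bound of Aizenman and Molchanov \cite{AM}, the Fermi projection satisfies \cite{AG}
\begin{equation}\label{Decay}
\int_\Omega d\mu(\omega)\,\|\chi_0\,p_\omega\,\chi_x\|\le Ce^{-c|x|}
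\end{equation}
for some $c>0$.

\medskip\noindent{\bf Proposition 7.} Consider two covariant Hamiltonians over the same free ergodic $\Omega$ and with the same magnetic field, each with finitely many orbitals. Assume that their Fermi projections $p$ and $p'$ obey Eq.~\ref{Decay}, and let $2n\le q<\infty$.
\begin{enumerate}
\item[(i)] After the addition of empty orbitals, $p$ and $p'$ are joined by a path in $\cP$ if and only if $C_n(p)=C_n(p')$. No condition on the densities or on the weak Chern numbers is needed.
\item[(ii)] Each of them is homotopic to the Fermi projection of a finite-range covariant Hamiltonian with a spectral gap, whose coefficients are measurable in $\omega$.
\item[(iii)] If $C_n(p)=C_n(p')$, then every continuous function on $\cP$ with countably many real values takes the same value at $p$ and $p'$.
\end{enumerate}

\medskip\noindent{\it Proof.} The coefficients $p(x)$ have operator norm at most one. Eq.~\ref{Decay} therefore gives $\|p(x)\|_r\le Ce^{-c|x|/r}$, and $\|\partial_jp\|_r\le\sum_x|x|\,\|p(x)\|_r$ is finite for every $2\le r<\infty$. So $p,p'\in\cP$. Statement (i) is Theorem 2, and (ii) follows from Lemma 3. For (iii), such a function is constant along every path. \qed

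\end{document}
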